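\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\p{\mathbb{P}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Perf{\mathrm{Perf}}
\def\Pic{\mathrm{Pic}}
\def\Cl{\mathrm{Cl}}
\def\rk{\mathrm{rk}}
\numberwithin{equation}{section}

\title{Derived Categories of Log Terminal Quintic Del Pezzo Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

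\begin{abstract}
We remove the Gorenstein hypothesis from Xie's semiorthogonal decomposition for quintic del Pezzo fibrations. Over any noetherian base, the decomposition extends across the log terminal quintic hypersurfaces of $\p(1,1,1,4)$, and over $\mathbb C$ it extends across no other non-Gorenstein log terminal fiber. There is a similar global decomposition for each solution of $a^2+b^2+5c^2=5abc$. Every $\mathbb Q$-Gorenstein family of quintic del Pezzo surfaces with T-singularities has a decomposition into derived categories of finite flat algebras \'etale locally on the base, but in general not Zariski locally.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the derived category of a family $f:\X\to S$ of quintic del Pezzo surfaces whose fibers need not be Gorenstein. When $S$ is a scheme over a field and the fibers have du Val singularities, Xie \cite[Theorem 1.1]{xie} constructed an $S$-linear semiorthogonal decomposition
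\begin{equation}\label{xiesod}
D^b(\X)=\langle D^b(S),D^b(S),D^b(\Z)\rangle
\end{equation}
with $\Z\to S$ finite and flat of degree $5$. This followed Kuznetsov's theorem in degree $6$ \cite{kuzdp6}. The minimal model program and moduli theory lead to a larger, unbounded class of fibers, namely the log terminal ones. Our aim is to find out what becomes of (\ref{xiesod}) for this class.

Several results are known for non-Gorenstein surfaces. Karmazyn, Kuznetsov and Shinder \cite{kks} decomposed the derived category of a toric surface with torsion free class group into derived categories of local algebras. Kawamata \cite[\S6]{kaw} deformed this decomposition along a $\mathbb Q$-Gorenstein smoothing of a weighted projective plane over a disk. He obtained three-block collections, in the sense of \cite{kn}, on the general fiber. Tevelev and Urz\'ua \cite[Theorem 1.16]{tu} deformed the components attached to a chain of Wahl singularities, with a residual component left over. These deformation results are local on the base and require a special central fiber.

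A \emph{log terminal quintic del Pezzo fibration}, or simply a \emph{fibration}, will be a $\mathbb Q$-Gorenstein family of quintic del Pezzo surfaces with T-singularities over a noetherian scheme (Definition \ref{fibration}). In characteristic $0$, T-singularities are exactly the log terminal singularities with a $\mathbb Q$-Gorenstein smoothing \cite{ksb}. The simplest non-Gorenstein fibers are the surfaces
\[X_\phi=\{x_0y=\phi(x_1,x_2)\}\subset\p(1,1,1,4),\]
where $\phi$ is a nonzero binary quintic. A \emph{rotation} of (\ref{xiesod}) is obtained by repeatedly tensoring the last component with the relative canonical bundle and moving it to the front, or by the inverse operation. The main result determines how far (\ref{xiesod}) extends.

\begin{thm}\label{main}
Let $f:\X\to S$ be a log terminal quintic del Pezzo fibration.

(i) Assume that every geometric fiber is du Val or isomorphic to some $X_\phi$. Then there is an $S$-linear semiorthogonal decomposition
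\begin{equation}\label{mainsod}
D^b(\X)=\langle D^b(S,\B),D^b(\Z),D^b(S)\rangle,
\end{equation}
where $\Z\to S$ is finite and flat of degree $5$ and $\B$ is \'etale locally a matrix algebra over a locally free algebra of rank $4$. Over the open set where the fibers are du Val, $\B$ is Morita trivial and (\ref{mainsod}) is a rotation of (\ref{xiesod}).

(ii) Conversely, assume that $S$ is a connected complex variety and that $f$ has a smooth fiber. If the decomposition (\ref{xiesod}) of that fiber, or any rotation of it, extends over $S$, then every geometric fiber is du Val or isomorphic to some $X_\phi$.
\end{thm}

The word ``extends'' is made precise in \S\ref{derived}. The surfaces in Theorem \ref{main} all degenerate to $\p(1,4,5)$, and the three weights account for the three components. The plane $\p(1,4,5)$ is the first of infinitely many toric quintic del Pezzo surfaces of Picard rank one with T-singularities \cite[Theorem 4.1]{hp}. Each of them gives a global decomposition, so fibers of arbitrarily large index are allowed.

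\begin{thm}\label{markov}
Let $a,b,c$ be positive integers with $a^2+b^2+5c^2=5abc$, and let $(w_1,w_2,w_3)$ be any ordering of $(a^2,b^2,5c^2)$. Let $f:\X\to S$ be a fibration all of whose geometric fibers degenerate to $W=\p(w_1,w_2,w_3)$. Then there is an $S$-linear semiorthogonal decomposition
\[D^b(\X)=\langle D^b(S,\B_3),D^b(S,\B_2),D^b(S,\B_1)\rangle,\]
where $\B_i$ is \'etale locally a matrix algebra over a locally free algebra of rank $w_i$. For an arbitrary fibration, the same holds over a Zariski open set containing all points whose geometric fibers degenerate to $W$.
\end{thm}

With no hypothesis on the fibers, we have the following. The \emph{finite decompositions} in the statement are defined after Proposition \ref{finite}. They include the decompositions in Theorems \ref{main}(i) and \ref{markov}. All of them are compatible with base change, and their projection functors have finite cohomological amplitude.

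\begin{thm}\label{local}
(i) Let $f:\X\to S$ be any fibration and let $\bar s$ be a geometric point with fiber $X$. Over an \'etale neighborhood $U$ of $\bar s$ there is a finite decomposition
\[D^b(\X_U)=\langle D^b(U,\B_m),\dots,D^b(U,\B_1)\rangle,\qquad m=\rho(X)+2,\]
where the $\B_i$ are locally free algebras whose fibers at $\bar s$ are local. Each singular point of $X$ is cyclic, say of type $\frac1n(1,q)$, and contributes one algebra of rank $n$. The other algebras have rank $1$.

(ii) There are a fibration over a smooth complex curve and a point of that curve such that no Zariski neighborhood of the point carries a finite decomposition with three or more components.
\end{thm}

Section \ref{preliminaries} contains the definitions and the tools for passing from one fiber to a family. In section \ref{surface} we decompose the derived category of a single surface. The fixed part of the anticanonical system on the minimal resolution turns out to be a chain of rational curves, and this lets us adapt the method of \cite{kks}. In section \ref{stability} we show that the decomposition of $W$ is determined by three vector bundles satisfying open slope conditions, and that these conditions make the decomposition unique on every deformation of $W$. In section \ref{fibrations} we use this uniqueness to glue the local decompositions. Section \ref{obstructions} proves Theorems \ref{main}(ii) and \ref{local}(ii). For the other triples in Theorem \ref{markov} we obtain only a partial converse, see Remark \ref{index}.

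\subsection*{Notations}
Schemes are noetherian, and $k$ is an algebraically closed field of any characteristic. We write $D^b$ for the bounded derived category of coherent sheaves and $\Perf$ for the category of perfect complexes. For a locally free $\O_S$-algebra $\B$ of finite rank, $D^b(S,\B)$ refers to right $\B$-modules. Functors are derived. Degrees and slopes on a del Pezzo surface $X$ are taken with respect to $-K_X$, and $\equiv$ is numerical equivalence.

\section{Preliminaries}\label{preliminaries}
\subsection{Log Terminal Quintic Del Pezzo Surfaces}\label{tsurf}
A \emph{T-singularity} is a du Val singularity or a cyclic quotient singularity $\frac1{dn^2}(1,dna-1)$ with $0<a<n$ and $\gcd(a,n)=1$. A projective rational surface $X$ with T-singularities satisfies Noether's formula \cite[Proposition 2.6]{hp}
\begin{equation}\label{noether}
K_X^2+\rho(X)+\textstyle\sum_x\mu_x=10,
\end{equation}
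where $\mu_x\geqslant0$ is the Milnor number, equal to $d-1$ for the cyclic singularity above.

\begin{defn}\label{fibration}
A \emph{quintic T-surface} is a normal projective surface $X$ over $k$ with T-singularities, $-K_X$ ample and $K_X^2=5$. A \emph{fibration} is a flat proper morphism $f:\X\to S$ whose geometric fibers are quintic T-surfaces, and whose reflexive powers $\omega_{\X/S}^{[r]}$ are flat and commute with base change. We say that $X$ \emph{degenerates to} $W$ if, up to extension of the ground field, $X$ and $W$ are the geometric generic and special fibers of a fibration over a discrete valuation ring.
\end{defn}

If $r>0$ is divisible by the indices of all fibers, then $\omega_{\X/S}^{[-r]}$ is a relatively ample line bundle. So a fibration is projective.

Let $\pi:Y\to X$ be the minimal resolution of a quintic T-surface. The surface $Y$ is rational \cite[Proposition 3.6]{nak}. Put
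\[H=\pi^*(-K_X),\qquad -K_Y=H+\Delta,\qquad E=\lceil\Delta\rceil.\]
The coefficients of $\Delta$ lie in $[0,1)$, and $E$ is the sum of the exceptional chains over the non-Gorenstein points.

\begin{lemma}\label{sections}
One has $h^0(-K_Y)\geqslant6$, and every member of $|-K_Y|$ contains $E$.
\end{lemma}
\begin{proof}
Let $s$ be the number of chains in $E$, so that $E\cdot(K_Y+E)=-2s$. The divisor $K_Y+E$ has degree $-1$ on each end of a chain and degree $0$ on the other components; a chain of length one counts as both ends. The coefficients of $E-\Delta$ on the two ends are $a/n$ and $(n-a)/n$. Since $K_Y+E=-H+(E-\Delta)$, we get $(K_Y+E)^2=5-s$. Riemann-Roch gives $\chi(-K_Y-E)=1+(5-s)+s=6$. Moreover $h^2(-K_Y-E)=0$, because $H\cdot(2K_Y+E)<0$.

If $D\in|-K_Y|$, then $D-\Delta=\pi^*\pi_*D\geqslant0$, and hence $D\geqslant E$.
\end{proof}

For a du Val quintic $X$ we use the following results of Xie \cite[Theorem 3.5, \S4]{xie}. There are semistable bundles $F,Q$ of ranks $2,5$, with $c_1(F)=-K_X$, $c_1(Q)=-3K_X$ and $\chi(F)=5$, such that $\O_X,F,Q$ are compact generators of the three components of (\ref{xiesod}). The bundle $F$ is exceptional. The algebra $\RHom(Q,Q)$ sits in degree $0$ and has dimension $5$. It is a product of one factor $k[x]/x^{p+1}$ for each singular point, which is of type $A_p$, and of copies of $k$. If $X$ is smooth, then $Q$ is a sum of five mutually orthogonal line bundles.

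\subsection{Derived Categories}\label{derived}
In this subsection $f:\X\to S$ is any flat projective morphism. An $S$-linear decomposition $\Perf(\X)=\langle\P_1,\dots,\P_m\rangle$ induces one after every base change \cite[Proposition 5.1]{kuzbc}. A decomposition $D^b(\X)=\langle\A_m,\dots,\A_1\rangle$ is \emph{dual} to it if $\A_i=\bigcap_{j\neq i}\P_j^\perp$. We say that a decomposition of the bounded derived category of a fiber \emph{extends over} $S$ if it is dual to the restriction of an $S$-linear decomposition of $\Perf(\X)$. For a projective scheme over a perfect field, every decomposition of $D^b$ is dual to a decomposition of $\Perf$ \cite[\S1.4]{ks}. So over a projective complex base this is the same as extending the decomposition to $D^b(\X)$.

\begin{defn}
A \emph{full pretilting collection} on a projective scheme $X$ over $k$ is a sequence of nonzero perfect complexes $P_1,\dots,P_m$ which generate $\Perf(X)$ as a thick subcategory and satisfy
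\[\Ext^n(P_i,P_i)=0\ \ (n\neq0),\qquad \RHom(P_j,P_i)=0\ \ (j>i).\]
A sequence in $\Perf(\X)$ is a \emph{relative} full pretilting collection if it restricts to one on every geometric fiber.
\end{defn}

\begin{lemma}\label{spread}
A full pretilting collection on the fiber over a geometric point $\bar s$ extends to a relative one over an \'etale neighborhood of $\bar s$. A relative full pretilting collection generates $\Perf(\X)$ Zariski locally on $S$.
\end{lemma}
\begin{proof}
Relatively perfect complexes without negative self-extensions form an algebraic stack locally of finite presentation over $S$ \cite{lie}. As $\Ext^2(P_i,P_i)=0$, this stack is smooth over $S$ at $P_i$. As $\Ext^1(P_i,P_i)=0$, the isomorphism class of $P_i$ is open in the fiber over $\bar s$. In a smooth chart, this open set contains a point defined over a separable extension of $k(s)$, and such a point extends to an \'etale local section. Thus, after an \'etale base change, each $P_i$ extends to a perfect complex $\E_i$. The required vanishings are open conditions.

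It remains to show that generation on one fiber implies generation over a neighborhood. Suppose first that $S=\mathrm{Spec}(R)$ is local. Then $\Lambda_i=\RHom(\E_i,\E_i)$ is a finite free $R$-algebra. Start with a perfect complex $G$. For $i=m,\dots,1$ in turn, replace the current object $C$ by the cone of $\RHom(\E_i,C)\otimes_{\Lambda_i}\E_i\to C$. The final object is bounded above with coherent cohomology, and it is right orthogonal to all $\E_i$. Its restriction to the closed fiber therefore vanishes, so it is zero by Nakayama's lemma. Hence $G$ lies in the localizing subcategory generated by the $\E_i$. Being compact, it lies in the thick subcategory they generate. For general affine $S$, apply this to a generator $G$ of $\Perf(\X)$. Only finitely many cones and summands are involved, and they spread out from the local ring to a neighborhood.
\end{proof}

\begin{prop}\label{finite}
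Let $\E_1,\dots,\E_m$ be a relative full pretilting collection. Then $\B_i=f_*(\E_i^\vee\otimes\E_i)$ is a locally free algebra, and the $\E_i$ generate the components of an $S$-linear decomposition of $\Perf(\X)$. It has a dual $S$-linear decomposition
\[D^b(\X)=\langle D^b(S,\B_m),\dots,D^b(S,\B_1)\rangle,\]
which is compatible with base change and has projection functors of finite cohomological amplitude.
\end{prop}
\begin{proof}
The first assertions follow from cohomology and base change and Lemma \ref{spread}. Put $\E=\bigoplus\E_i$. By derived Morita theory, the functor
\[G\mapsto M=\textstyle\bigoplus M_i,\qquad M_i=f_*(\E_i^\vee\otimes G),\]
identifies quasi-coherent complexes on $\X$ with quasi-coherent modules over the dg algebra $f_*(\E^\vee\otimes\E)$. Locally on $S$ we can embed $\X$ in $\p^n_S$, and then $\E$ and $\bigoplus_{j=0}^n\O(j)$ generate each other in finitely many steps. Beilinson's resolution shows that $G$ is bounded and coherent if and only if $M$ is. It also shows that the equivalence and its inverse have finite amplitude.

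The dg algebra is triangular with diagonal entries $\B_i$. Therefore the filtration $M_1\subset M_1\oplus M_2\subset\cdots$ defines a semiorthogonal decomposition. Its $i$-th component consists of the modules with $M_j=0$ for $j\neq i$, and these are the $\B_i$-modules. The projections $M\mapsto M_i$ are exact. Finally, the collection pulls back along any $T\to S$, and the whole construction commutes with this pull-back.
\end{proof}

We call the decompositions of $D^b(\X)$ obtained in this way \emph{finite decompositions}.

The next lemma is needed only in section \ref{obstructions}. The idea of deforming a morphism with a fixed target is taken from \cite{bor,blor}.

\begin{lemma}\label{lift}
Let $S=\mathrm{Spec}(k[[t]])$ and let $X$ be the special fiber. Every semiorthogonal decomposition of $\Perf(X)$ is the restriction of an $S$-linear decomposition of $\Perf(\X)$.
\end{lemma}
\begin{proof}
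Suppose first that there are two components. Let $G$ be a generator of $\Perf(\X)$, and let $B\to G|_X\to A$ be the decomposition triangle of its restriction. Since $\RHom(B,A)=0$, the maps $\Ext^i(B,B)\to\Ext^i(B,G|_X)$ are bijective.

We lift $B\to G|_X$ order by order. The obstruction to lifting the object lies in $\Ext^2(B,B)$. It is functorial and $G|_X$ lifts, so its image in $\Ext^2(B,G|_X)$ is zero, and hence it vanishes. The obstruction to lifting the morphism lies in $\Ext^1(B,G|_X)$. It is removed by changing the lift of the object by an element of $\Ext^1(B,B)$. Grothendieck's existence theorem for complexes \cite[\S3.6]{lie} now gives a triangle $B'\to G\to A'$ in $\Perf(\X)$. By Nakayama's lemma $\RHom(B',A')=0$, so $A'$ and $B'$ generate the required decomposition.

Again by Nakayama's lemma, an object belongs to a lifted component if and only if its restriction belongs to the original one. So the lifts of the two-term coarsenings of a longer decomposition are nested, which proves the general case.
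\end{proof}

\section{Derived Category of a Log Terminal Quintic Del Pezzo Surface}\label{surface}
Let $X$ be a quintic T-surface, with the notation of \S\ref{tsurf}. An \emph{exceptional curve} means a curve contracted by $\pi$.

\subsection{The Anticanonical Chain}
Anticanonical divisors on del Pezzo surfaces with T-singularities were studied in \cite{hp,pro}. Recently \cite[Theorem 4.7]{orb} showed that the non-Gorenstein ones of degree at least $2$ are of cluster type. We need a more explicit statement in degree $5$, in every characteristic, and we prove it directly. Write $\sigma$ and $\ell$ for a minimal section and a fiber of $\mathbb F_e$.

\begin{prop}\label{chain}
Assume that $X$ is not Gorenstein. Write $|-K_Y|=|M|+\Gamma$, where $\Gamma\geqslant E$ is the fixed part. Then:

(i) $-K_Y\cdot M=h^0(M)\geqslant6$ and $E\cdot M=\Gamma\cdot M=2$.

(ii) There is a birational morphism $\beta:Y\to Y_0$ such that $\Gamma_0=\beta_*\Gamma$ is either a line in $Y_0=\p^2$, or the sum of $\sigma$ and $\nu\leqslant2$ distinct fibers in $Y_0=\mathbb F_e$. In the second case $h^0(M)=e+6-2\nu$.

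(iii) $\Gamma$ is a reduced chain of smooth rational curves. The pair $(Y,\Gamma)$ is obtained from $(Y_0,\Gamma_0)$ by first blowing up nodes of the chain and taking reduced preimages, and then blowing up smooth points of the chain and taking strict transforms.

(iv) The exceptional curves outside $\Gamma$ are exactly the $(-2)$-curves lying over the smooth points blown up in (iii).

(v) $\Cl(X)$ is torsion free.
\end{prop}
\begin{proof}
The divisor $M$ is nef. Contract $(-1)$-curves of $M$-degree zero as long as possible. We obtain $\beta:Y\to Y_0$ with $M=\beta^*M_0$ and $\Gamma=\beta^*\Gamma_0-K_{Y/Y_0}$. Since $\Gamma>0$, we have $\Gamma_0\neq0$. Thus $K_{Y_0}+M_0\sim-\Gamma_0$ is not nef, and it is negative on some $K_{Y_0}$-negative extremal ray. This ray is not spanned by a $(-1)$-curve. As $h^0(M_0)\geqslant6$, there are three possibilities:
\[(\p^2,\O(2)),\qquad(\mathbb F_e,\sigma+j\ell)\text{ with }j\geqslant e,\qquad(\mathbb F_e,j\ell)\text{ with }j\geqslant5.\]
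In every case
\begin{equation}\label{five}
5=H\cdot(M+\Gamma)=-K_Y\cdot M-\Delta\cdot M+H\cdot\Gamma,\qquad H\cdot\Gamma\geqslant0.
\end{equation}

In the third case (\ref{five}) gives $\Delta\cdot\beta^*\ell\geqslant1$. The coefficients of $\Delta$ are less than $1$, so $E\cdot\beta^*\ell\geqslant2=\Gamma\cdot\beta^*\ell$. Hence the horizontal part of $\Gamma_0$ is reduced. But $\Gamma_0\sim2\sigma+(e+2-j)\ell$ with $e+2-j<e$, and an effective divisor in such a class contains $2\sigma$. So this case does not occur.

In the first two cases $-K_Y\cdot M=h^0(M)$ and $\Gamma\cdot M=2$. Now (\ref{five}) gives $\Delta\cdot M\geqslant1$, and therefore $E\cdot M=2$. This proves (i). It also shows that the components of $\Gamma$ of positive $M$-degree have multiplicity one. On $\mathbb F_e$ we have $\Gamma_0\sim\sigma+\nu\ell$ with $\nu=e+2-j\leqslant2$, and $h^0(M)=e+6-2\nu\geqslant6$. So either $\nu<e$ or $\nu=e=0$, and in both cases $\Gamma_0$ is a minimal section plus $\nu$ fibers. The fibers are distinct because they have positive $M$-degree. This proves (ii).

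At each blow-up in $\beta$, the new image of $\Gamma$ is the pull-back of the old image minus the new curve. It is effective, so the center lies on the old image. Blow-ups of nodes commute with blow-ups of smooth points, and (iii) follows.

An exceptional curve $R\not\subset\Gamma$ is a $(-2)$-curve, so $M\cdot R=\Gamma\cdot R=0$. The only curve on $Y_0$ that can have $M_0$-degree zero is $\sigma\subset\Gamma_0$. Hence $\beta$ contracts $R$. Conversely, a $(-2)$-curve $R\not\subset\Gamma$ has $H\cdot R=-\Delta\cdot R\leqslant0$, so it is exceptional. This proves (iv).

For (v) we may assume that the characteristic is $0$, provided we only require $-K_X$ to be nef and big. Indeed, by (iii) and (iv) the surface $Y$ lifts to the Witt vectors together with all exceptional curves. Contracting the lifted curves gives a surface with the same singularity types, degree and class group, and $H$ stays nef. In characteristic $0$, an element of order $n\geqslant2$ in $\Cl(X)$ defines a cover of degree $n$ which is \'etale in codimension one. The cover has T-singularities: the singularity $\frac1r(1,q)$ is of class T exactly when $r\mid(1+q)^2$, and this condition passes to divisors of $r$. Its anticanonical divisor is nef and big, so it is rational. Its degree $5n\geqslant10$ contradicts (\ref{noether}).
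\end{proof}

\subsection{Strings}
This subsection is a version of \cite[\S3]{kks} for perfect complexes, based on the universal extensions of \cite{hipe}. We give proofs because our exceptional objects are not always line bundles.

\begin{defn}
A \emph{string} is a subcategory of $D^b(Y)$ generated by an exceptional collection $(L_0,\dots,L_r)$, $r\geqslant0$, with triangles $L_{j-1}\to L_j\to C_j$ of the following kind. There is a chain of exceptional curves $E_1,\dots,E_r$ with $E_j^2=-b_j$, the object $C_j$ is a shift of $\O_{E_j}(-1)$, and
\[\RHom(L_i,C_j)\cong k^{\,b_j-2+\delta_{i,j-1}}[-1]\qquad(i<j).\]
We call the $L_j$ the \emph{members} of the string. Its \emph{order} is the numerator of the Hirzebruch-Jung fraction $[b_1,\dots,b_r]$, or $1$ if $r=0$.
\end{defn}

For example, line bundles with $L_j=L_{j-1}(E_j)$ and $L_j\cdot E_j=-1$ form a string.

\begin{lemma}\label{string}
A string $\T$ of order $n$ contains an object $U$, which is an iterated extension of $n$ of its members (with repetitions), such that $\RHom(U,C_j)=0$ and $\RHom(U,L_j)=k$ for all $j$. The algebra $\RHom(U,U)$ sits in degree $0$ and is local of dimension $n$.

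Every $G\in\T$ with $\RHom(G,C_j)=0$ for $1\leqslant j\leqslant r$ lies in the subcategory generated by $U$. If moreover $\RHom(G,L_0)=k^d[-l]$, then $G\cong U^{\oplus d}[l]$.
\end{lemma}
\begin{proof}
We construct iterated extensions $U^{(j)}$ of $L_0,\dots,L_j$ such that $\RHom(U^{(j)},L_i)=k$ for $0\leqslant i\leqslant j$ and $\RHom(U^{(j)},C_i)=0$ for $1\leqslant i\leqslant j$. Start with $U^{(0)}=L_0$. By the definition of a string, $\RHom(U^{(j-1)},C_j)=V[-1]$ for a vector space $V$. Hence $\RHom(U^{(j-1)},L_j)=k\oplus V[-1]$, where the summand $k$ comes from $L_{j-1}$. Take the universal extension
\[V^*\otimes L_j\to U^{(j)}\to U^{(j-1)}.\]
This removes $V[-1]$ and does not change the morphisms to $L_0,\dots,L_{j-1}$, so $U^{(j)}$ is as required.

Let $d_j$ be the number of factors of $U^{(j)}$, and put $d_{-1}=0$. Then
\[d_j-d_{j-1}=\dim V=(b_j-2)d_{j-1}+(d_{j-1}-d_{j-2}).\]
Thus $d_j=b_jd_{j-1}-d_{j-2}$ and $d_r=n$. Put $U=U^{(r)}$.

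Applying the construction to $(L_i,\dots,L_r)$ gives objects $U_i$, with $U_0=U$. They generate $\T$, and all $\RHom(U_i,U_j)$ sit in degree $0$. Setting $C_0=L_0$, we have $\RHom(U_i,C_j)=k^{\delta_{ij}}$. Since the $C_j$ also generate $\T$, the $U_i$ are indecomposable and pairwise non-isomorphic. So every $G\in\T$ is represented by a minimal bounded complex of sums of the $U_j$. In that complex $U_j$ occurs in degree $-l$ with multiplicity $\dim\Ext^l(G,C_j)$. The remaining claims follow.
\end{proof}

\begin{prop}\label{descend}
Suppose that $D^b(Y)=\langle\T_m,\dots,\T_1\rangle$, where the $\T_i$ are strings and every exceptional curve occurs in one of them. Then $X$ has a full pretilting collection $P_1,\dots,P_m$ with the following properties.

(i) $\End(P_i)$ is local, and its dimension is the order of $\T_i$.

(ii) $\pi^*P_1$ is the object $U$ of $\T_1$.

(iii) Let $G\in\Perf(X)$ and let $L$ be a member of $\T_i$. If $\RHom(\pi^*G,L)=k^d[-l]$ with $d\geqslant0$, then the $i$-th component of $G$ is $P_i^{\oplus d}[l]$. Moreover $\RHom(\pi^*P_j,L)=k^{\delta_{ij}}$.
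\end{prop}
\begin{proof}
The functor $\pi^*$ identifies $\Perf(X)$ with the left orthogonal of the sheaves $\O_R(-1)$, where $R$ runs through the exceptional curves \cite[Lemma 2.5]{kks}. The proof of this fact does not depend on the characteristic.

Let $\T_i'$ be the right mutation of $\T_i$ through $\langle\T_{i-1},\dots,\T_1\rangle$. Then $D^b(Y)=\langle\T_1',\dots,\T_m'\rangle$, and $\T_i'$ is left orthogonal to $\T_j$ for $j\neq i$. The mutation $\T_i\to\T_i'$ is an equivalence which preserves $\RHom(-,A)$ for $A\in\T_i$. So the mutation of the object $U$ of $\T_i$ is left orthogonal to all $\O_R(-1)$, and we can write it as $\pi^*P_i$.

If $G_i\in\T_i'$ is the $i$-th component of $\pi^*G$, then $\RHom(G_i,A)=\RHom(\pi^*G,A)$ for $A\in\T_i$. All the assertions now follow from Lemma \ref{string}.
\end{proof}

\subsection{The Decomposition}
\begin{thm}\label{ssod}
Every quintic T-surface $X$ has a full pretilting collection of length $\rho(X)+2$ whose endomorphism algebras are local. The singular points of $X$ are cyclic, and a point of type $\frac1n(1,q)$ contributes one algebra of dimension $n$. The other algebras are $k$.
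\end{thm}
\begin{proof}
If $X$ is du Val, take $\O_X$, $F$ and the indecomposable summands of $Q$. Otherwise, factor $\beta$ as $Y\to\bar Y\to Y_0$, where $\bar Y\to Y_0$ consists of the blow-ups of nodes. By Proposition \ref{chain}, the surface $\bar Y$ is toric and the image $\bar\Gamma$ of $\Gamma$ is a proper subchain of its boundary. Number the boundary curves $\bar B_1,\dots,\bar B_n$ cyclically so that $\bar B_n\not\subset\bar\Gamma$. The line bundles
\begin{equation}\label{toric}
\bar N_i=\O(\bar B_1+\dots+\bar B_i),\qquad0\leqslant i<n,
\end{equation}
form a full exceptional collection on $\bar Y$; see \cite[\S5]{kks}. This holds over any field, by induction from Orlov's blow-up formula.

Let $p\in\bar\Gamma$ be a point which is blown up $r$ times in $Y$. Let $e_1,\dots,e_r$ be the total transforms of the resulting curves. The $(-2)$-curves over $p$ are $R_j=e_j-e_{j+1}$, and there are triangles
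\[\O_{e_j}\to\O_{e_{j+1}}\to\O_{R_j}(-1)[1].\]
We have $\RHom(\O_{e_i},\O_{R_j}(-1)[1])=R\Gamma(\p^1,\O(e_i\cdot R_j-1))$. This is $k[-1]$ for $i=j$ and $0$ for $i<j$. Hence $\mathcal C_p=\langle\O_{e_1},\dots,\O_{e_r}\rangle$ is a string. The pull-backs of the $\bar N_i$, followed by the mutually orthogonal $\mathcal C_p$, form a decomposition of $D^b(Y)$.

For $p\in\bar B_i\subset\bar\Gamma$, move $\O_{e_1},\dots,\O_{e_r}$ in turn to the left of the line bundles of index at least $i$. We use the mutation $\langle N,\O_e\rangle=\langle\O_e,N(-e)\rangle$, which is valid when $N$ is trivial on $e$, and we treat the points $p$ in order of increasing $i$. The resulting line bundles $N_i$ have degree zero on all the curves $R_j$. For $\bar B_i\subset\bar\Gamma$ they satisfy $N_i=N_{i-1}(B_i)$, where $B_i\subset\Gamma$ is the strict transform.

By Proposition \ref{chain}(v), the exceptional curves span a primitive sublattice of the unimodular lattice $\Pic(Y)$. So there is a line bundle with any prescribed degrees on them. Twist the whole decomposition by such a line bundle, chosen to have degree zero on all $R_j$ and to make $N_i\cdot B_i=-1$ for every exceptional $B_i$.

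The sheaves $\O_{R_j}(-1)$ are orthogonal to all $N_i$ on both sides. Therefore, when we mutate the strings $\mathcal C_p$ to the right through the line bundles, starting with the rightmost, these sheaves are unchanged and the mutated categories are still strings. The line bundles are now consecutive. We divide them into strings by putting $N_{i-1}$ and $N_i$ together exactly when $B_i$ is exceptional.

Each singular point of $X$ corresponds to one string, and the other strings have order $1$. The number of strings is $\rho(Y)+2$ minus the number of exceptional curves, which is $\rho(X)+2$. Proposition \ref{descend} finishes the proof.
\end{proof}

\section{Slope Stability and Uniqueness}\label{stability}
\subsection{Frames}
The collection in Theorem \ref{ssod} depends on choices. We now isolate conditions that remove them.

\begin{defn}
A \emph{frame} on a quintic T-surface $X$ is a full pretilting collection of vector bundles $(V_1,V_2,V_3)$ such that each $c_1(V_i)$ is numerically proportional to $K_X$, the bundles $V_1,V_3$ are slope semistable, and
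\begin{equation}\label{slopes}
\mu(V_1)<\mu_{\min}(V_2)\leqslant\mu_{\max}(V_2)<\mu(V_3)<\mu(V_1)+5.
\end{equation}
Its \emph{type} is the list of ranks, slopes and Euler characteristics of the $V_i$.
\end{defn}

The next argument is modeled on \cite[Lemma 4.4]{xie} and \cite{kuzdp6}.

\begin{lemma}\label{unique}
Two frames of the same type on $X$ define the same decomposition of $\Perf(X)$.
\end{lemma}
\begin{proof}
Let $(V_i)$ and $(V_i')$ be the frames, and let $j>1$. Riemann-Roch on $Y$ gives $\chi(V_j,V_1')=\chi(V_j,V_1)=0$. Since $\mu(\omega_X)=-5$, the inequalities (\ref{slopes}) and Serre duality give
\[\Hom(V_j,V_1')=0,\qquad\Ext^2(V_j,V_1')=\Hom(V_1',V_j\otimes\omega_X)^*=0.\]
Hence $\RHom(V_j,V_1')=0$, and $V_1'$ lies in the component generated by $V_1$. In the same way $\RHom(V_3',V_j)=0$ for $j<3$, so $V_3'$ lies in the component generated by $V_3$. By symmetry the two decompositions have the same outer components. These determine the middle one.
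\end{proof}

\subsection{Weighted Projective Planes}
Let $W=\p(w_1,w_2,w_3)$ be as in Theorem \ref{markov}. It is a quintic T-surface with pairwise coprime weights \cite[Theorem 4.1]{hp}. The decomposition of $D^b(W)$ underlying the next statement is that of \cite{kks}.

\begin{prop}\label{frame}
The surface $W$ has a frame with $\dim\End(V_i)=w_i$. There is an integer $r_0$ such that, whenever $r\geqslant r_0$ and $rK_W$ is Cartier,
\begin{equation}\label{components}
\text{the $i$-th component of $\O(rK)$ is }V_i^{\oplus m_i(r)}[1-i]
\end{equation}
with $m_i(r)>0$. The type of the frame and the numbers $r_0$ and $m_i(r)$ do not depend on $k$.
\end{prop}
\begin{proof}
The minimal resolution $Y$ is toric, and $\Cl(W)=\mathbb Z$. Take the collection (\ref{toric}) on $Y$, where the last boundary curve joins the fixed points of weights $w_1$ and $w_3$. After a twist as in the proof of Theorem \ref{ssod}, it gives $D^b(Y)=\langle\T_3,\T_2,\T_1\rangle$, where $\T_i$ is a string of line bundles of order $w_i$. Let $P_i$ be given by Proposition \ref{descend}, and put $V_i=P_i[i-1]$. The condition on first Chern classes is automatic, since $\rho(W)=1$.

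On the smooth locus of $W$, all members of $\T_i$ restrict to the same line bundle. Denote its reflexive extension by $\lambda_i$. By construction,
\begin{equation}\label{lambda}
\lambda_2=\lambda_1(-w_3),\qquad\lambda_3=\lambda_2(-w_1).
\end{equation}
By Proposition \ref{descend}(ii), $V_1$ is a vector bundle of rank $w_1$. On the smooth locus it is an iterated extension of copies of $\lambda_1$, so it is semistable.

The duality $\mathbb D=R\mathcal Hom(-,\omega_Y)$ gives another decomposition $\langle\mathbb D\T_1,\mathbb D\T_2,\mathbb D\T_3\rangle$ into strings of line bundles. Serre duality reads $\RHom(P^\vee[-2],\mathbb DA)=\RHom(P,A)^*$. So, by Proposition \ref{descend}(iii), the triple attached to the new decomposition is $(V_3^\vee,V_2^\vee,V_1^\vee)$. In particular, $V_3$ is a semistable bundle of rank $w_3$ and slope $\mu(\lambda_3)+5$. By (\ref{lambda}), the difference $\mu(V_3)-\mu(V_1)=\mu(\O(w_2))$ lies strictly between $0$ and $5$.

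Let $x$ be a smooth point. By Proposition \ref{descend}(iii), the components of $\O_x$ are $V_1[2]$, $V_2[1]$ and $V_3$. The counit $V_3\to\O_x$ is nonzero, hence surjective. Let $J$ be its kernel. The rest of the filtration of $\O_x$ gives a triangle $V_1\to V_2\to J$. So $V_2$ is a sheaf, and
\begin{equation}\label{point}
0\to V_1\to V_2\to V_3\to\O_x\to0
\end{equation}
is exact. Thus $V_2$ is locally free away from $x$. Since $x$ is arbitrary, it is locally free everywhere.

Suppose that $G$ is a stable torsion free quotient of $V_2$ with $\mu(G)\leqslant\mu(V_1)$. As $\Hom(J,G)=0$, the map $V_1\to G$ is nonzero. So there is a nonzero map $\lambda_1\to G$ on the smooth locus, and stability forces $G^{\vee\vee}\cong\lambda_1$. But $\lambda_1$ is a subsheaf of $V_1$, which contradicts $\Hom(V_2,V_1)=0$. Hence $\mu_{\min}(V_2)>\mu(V_1)$. The same argument for the dual triple gives $\mu_{\max}(V_2)<\mu(V_3)$. So $(V_i)$ is a frame.

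Let $L$ be the first member of $\T_i$. It has nonnegative degree on the curves of its own string. On any other exceptional curve $R$ it has degree $0$ or $K_Y\cdot R$, by semiorthogonality. Thus $R^1\pi_*L=0$. For large $r$, the complex $\RHom(\pi^*\O(rK_W),L)$ is therefore nonzero and concentrated in degree $0$. Proposition \ref{descend}(iii) gives (\ref{components}), with $m_i(r)=\chi(L(rH))$. All choices can be made in terms of the fan, and the dimensions of the cohomology groups of line bundles on a toric surface do not depend on the field.
\end{proof}

\subsection{The Plane $\p(1,4,5)$}\label{p145}
Take $(w_1,w_2,w_3)=(1,5,4)$. Then $V_1$ is a line bundle, and after a twist $V_1=\O$. By (\ref{lambda}) we have $\lambda_2=\O(-4)$ and $\lambda_3=\O(-5)$, where $\O(1)$ has degree $\frac12$. By (\ref{point}), the bundles $V_i$ have ranks $1,5,4$ and slopes $0,2,\frac52$. These numbers determine the type, because $\chi(V_i^\vee)=0$ for $i>1$. The string $\T_2$ belongs to an $A_4$ point, so $\End(V_2)\cong k[x]/x^5$ by \cite{kks} or \cite[\S3]{xie}. A member $L$ of $\T_2$ has $\chi(L)=0$ and $L\cdot H=-2$. Riemann-Roch then gives
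\begin{equation}\label{m2}
m_2(2n)=10n^2+n.
\end{equation}

\begin{lemma}\label{degenerate}
The du Val quintics and the surfaces $X_\phi$ degenerate to $\p(1,4,5)$. On a du Val quintic, $(\O_X,Q^\vee\otimes\omega_X^{-1},F^{\oplus2})$ is a frame of the above type.
\end{lemma}
\begin{proof}
Let $u,v,w$ be coordinates of weights $1,4,5$. The monomials $u^5,uv,w,v^5$ identify $\p(1,4,5)$ with $\{x_0y=x_1^5\}$. Choose coordinates with $\phi(1,0)=1$. Then the family $x_0y=\phi(x_1,tx_2)$ degenerates $X_\phi$ to this surface.

Let $X$ be du Val. Blow up a point of $Y$ lying on no negative curve. We obtain a weak del Pezzo surface $Y'$ of degree $4$, with a $(-1)$-curve $C$ disjoint from the $(-2)$-curves. By the Hodge index theorem, $C$ meets any other $(-1)$-curve at most once. So $h=-K_{Y'}-C$ is nef, with $h^2=1$ and $h\cdot K_{Y'}=-3$. It defines a birational morphism to $\p^2$ which maps $C$ onto a smooth conic. The curve $C$ has intersection number $1$ with each of the five exceptional classes of this morphism. Hence $X$ is obtained from $\p^2$ by blowing up a divisor $D$ of degree $5$ on the conic, and then contracting the strict transform of the conic.

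Now take the family $\{x_0x_2-x_1^2=ty\}\subset\p(1,1,1,2)$, which degenerates $\p^2$ to $\p(1,1,4)$. It contains the constant family of conics $\{y=0\}$ in its smooth locus. Move $D$ by a one-parameter group of automorphisms of the conic, so that it tends to a fivefold point as $t\to0$. Blow up this family of divisors. Then contract the strict transform of $\{y=0\}$, which is a family of $(-1)$-curves in the smooth locus. The general fiber of the resulting fibration is $X$. The special fiber is toric. Its fan is obtained from the rays $(1,0),(0,1),(-1,-4)$ by adding $(1,5)$ and removing $(0,1)$, so it is $\p(1,4,5)$.

For the last claim, dualize the collection $(\O_X,F,Q)$ and tensor it with $\omega_X^{-1}$. Then move the last term $\omega_X^{-1}$ to the front by Serre duality. This gives the full pretilting collection $(\O_X,Q^\vee\otimes\omega_X^{-1},F)$. Its members are semistable of slopes $0,2,\frac52$, and their first Chern classes are multiples of $K_X$.
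\end{proof}

\section{Log Terminal Quintic Del Pezzo Fibrations}\label{fibrations}
\begin{proof}[Proof of Theorem \ref{local}(i)]
Combine Theorem \ref{ssod}, Lemma \ref{spread} and Proposition \ref{finite}.
\end{proof}

For the global statements, fix $W$ with its frame, and fix $r\geqslant r_0$ such that $rK_W$ is Cartier. Call a frame on a quintic T-surface $X$ \emph{good} if it has the same type as the frame on $W$, the divisor $rK_X$ is Cartier, and (\ref{components}) holds on $X$.

\begin{lemma}\label{open}
A good frame on a geometric fiber of a fibration extends to vector bundles $\V_i$ over an \'etale neighborhood $U$, which restrict to a good frame on every geometric fiber over $U$. We may assume that the $i$-th component of $\omega^{[r]}_{\X_U/U}$ is $\V_i^{\oplus m_i(r)}[1-i]$. In particular, every surface that degenerates to $W$ has a good frame.
\end{lemma}
\begin{proof}
Extend the collection by Lemma \ref{spread}. Local freeness is an open condition, and the type is locally constant. By the Hodge index theorem, the proportionality of $c_1(V_i)$ and $K$ is expressed by intersection numbers, so it persists. The existence of a quotient whose slope is at most a given number, or less than a given number, is a closed condition. This follows from Grothendieck's lemma and the properness of the Quot scheme, as in \cite[Proposition 2.3.1]{hl}. So semistability and (\ref{slopes}) are open conditions.

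The sheaf $\omega^{[r]}$ is invertible near the given fiber. Let $G_i$ be its $i$-th component. On the given fiber, $G_i[i-1]$ is isomorphic to $V_i^{\oplus m_i(r)}$, which has no self-extensions in nonzero degrees. So, after shrinking, $f_*R\mathcal Hom(\V_i^{\oplus m_i(r)},G_i[i-1])$ is a vector bundle compatible with base change. Isomorphisms form an open subset of its total space, and this subset meets the given fiber. It therefore has an \'etale local section.

The last assertion follows by applying the lemma over a discrete valuation ring. Applying it over a field shows that the existence of a good frame is insensitive to extensions of algebraically closed fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
By Lemma \ref{open}, the points of $S$ whose geometric fibers have a good frame form an open set. It contains every point whose geometric fiber degenerates to $W$. Replace $S$ by this open set. Then $S$ is covered by \'etale neighborhoods $U$ as in Lemma \ref{open}, and each $\Perf(\X_U)$ has a $U$-linear decomposition generated by the $\V_i$.

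A perfect complex $G$ lies in the $i$-th component if and only if
\[f_*(\V_j^\vee\otimes G)=0\ \ (j>i),\qquad f_*(G^\vee\otimes\V_j)=0\ \ (j<i).\]
This can be checked on geometric fibers. By Lemma \ref{unique}, the decompositions over $U$ and $U'$ therefore agree over $U\times_SU'$. By \'etale descent for semiorthogonal decompositions \cite{ae}, they come from an $S$-linear decomposition of $\Perf(\X)$.

The bundles $\V_i$ themselves need not descend. However, the line bundle $\omega^{[r]}_{\X/S}$ is defined globally, and so are its components. Write the $i$-th component as $\E_i[1-i]$. \'Etale locally, $\E_i\cong\V_i^{\oplus m_i(r)}$. Hence $(\E_1,\E_2,\E_3)$ is a relative full pretilting collection. The algebra $\B_i$ is \'etale locally the algebra of square matrices of size $m_i(r)$ over $\Lambda_i=f_*(\V_i^\vee\otimes\V_i)$. The rank of $\Lambda_i$ is $\chi(V_i,V_i)$, which depends only on the type and so equals $w_i$. Now apply Proposition \ref{finite}.
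\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{degenerate}, the preceding proof applies over all of $S$, with the frame of \S\ref{p145} and any even $r\geqslant r_0$. Use on each fiber a frame obtained by degeneration, which is good for all these $r$. The bundle $V_1$ is trivial on each fiber. So we may replace $\E_1$ by $\O_\X$, and the last component is $f^*D^b(S)$.

For a locally free algebra, being generated by one element on geometric fibers is an open condition. It holds for $k[x]/x^5$, and hence for $\End(V_2)$ on every fiber. By Nakayama's lemma, $\Lambda_2$ is \'etale locally generated by one element, so it is commutative. Thus the center of $\B_2$ defines a finite flat cover $\Z\to S$ of degree $5$, and $\B_2$ is an Azumaya algebra of degree $m_2(r)$ on $\Z$.

For two values of $r$, the sheaf of homomorphisms between the corresponding bundles $\E_2$ is a Morita bimodule. So $\Z$ and the Brauer class of $\B_2$ do not depend on $r$. By (\ref{m2}), this class is killed by $10n^2+n$ for all large $n$. A prime dividing all these numbers would divide every value of the polynomial, including $11$ and $42$. Hence the class is trivial, and $D^b(S,\B_2)\simeq D^b(\Z)$. This gives (\ref{mainsod}) with $\B=\B_3$.

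Finally, suppose that all fibers are du Val. By Lemmas \ref{unique} and \ref{degenerate}, $V_3\cong F^{\oplus2}$ on every geometric fiber. So $\B$ is an Azumaya algebra. The \'etale local extensions of $F$ glue to an $\alpha$-twisted bundle $\mathcal F$ of rank $2$, where $\pm\alpha$ is the Brauer class of $\B$. Now $f_*\mathcal F$ is an $\alpha$-twisted perfect complex of rank $5$, and $f_*(\det\mathcal F\otimes\omega_{\X/S})$ is a $2\alpha$-twisted line bundle. So $5\alpha=2\alpha=0$, and $\alpha=0$. By Serre duality, the first component of (\ref{mainsod}) is generated by $\mathcal F\otimes\omega_{\X/S}$. Rotating the first two components to the end gives the decomposition whose first two components are generated by $\O_\X$ and $\mathcal F$. This is (\ref{xiesod}).
\end{proof}

\section{Obstructions to Extension}\label{obstructions}
In this section $k=\mathbb C$. The algebraic closure of $\mathbb C((t))$ is isomorphic to $\mathbb C$, so the statements also apply to geometric generic fibers. We use \cite[Proposition 3.1]{hp}: any $\mathbb Q$-Gorenstein deformations of the singular points of a quintic T-surface are induced by a deformation of the surface.

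Let $N\cong\mathbb Z^7$ be the Grothendieck group of a smooth quintic del Pezzo surface, with its unimodular Euler form $\chi$. Let $A\subset N$ consist of the classes with $\rk=\deg=\chi=0$. On $A$ the Euler form is $-c_1\cdot c_1$, so $A$ is the root lattice $A_4$. By Riemann-Roch, the left and right orthogonals of $A$ in $N_{\mathbb Q}$ both equal the three-dimensional space $I$ of classes with $c_1\in\mathbb QK$.

\subsection{Fibers Across Which the Decomposition Extends}
Let $X$ be a quintic T-surface with a three-term decomposition of $\Perf(X)$. Let $v_1,v_2,v_3$ be the classes of the components of $\O_x$, where $x$ is a smooth point. Call the decomposition \emph{standard} if the following two conditions hold.

(a) There are integers $k_i$ with $c_1(v_i)\equiv k_iK_X$ and $\gcd(k_1,k_2,k_3)\mid2$.

(b) The numbers $\chi(v_i,v_i)$ are $1,4,5$ in some order, and the class with $\chi(v_i,v_i)=5$ has rank $\pm5$.

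\begin{lemma}\label{standard}
On a smooth quintic del Pezzo surface, every rotation of (\ref{xiesod}) is dual to a standard decomposition. For a fibration over a connected base, an $S$-linear decomposition of $\Perf(\X)$ which is standard on one geometric fiber is standard on all of them.
\end{lemma}
\begin{proof}
A rotation consists of three consecutive terms of the sequence
\[\dots,\langle\omega^n\rangle,\ \langle F\otimes\omega^n\rangle,\ \langle Q\otimes\omega^n\rangle,\ \langle\omega^{n-1}\rangle,\dots\]
Each term is generated by mutually orthogonal exceptional bundles. In the dual basis, the coefficients of $[\O_x]$ are the ranks of these bundles. This gives the values $1,4,5$.

The outer components of the dual decomposition are the last term of the rotation and the term after it. So two of the $v_i$ are consecutive classes among
\[[\omega^n],\qquad2[F\otimes\omega^n],\qquad[Q\otimes\omega^n],\qquad[\omega^{n-1}].\]
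These classes have ranks $1,4,5,1$, and their first Chern classes are $K$ times $n$, $4n-2$, $5n-3$, $n-1$. The greatest common divisor of two consecutive numbers in this list divides $2$. Since $v_1+v_2+v_3=[\O_x]$, both (a) and (b) follow.

For the second claim, base change to the smooth locus of $f$, which is connected, and decompose the structure sheaf of the tautological section. This shows that $\rk(v_i)$, $c_1(v_i)\cdot K$, $c_1(v_i)^2$ and $\chi(v_i,v_i)$ depend neither on the fiber nor on $x$. By the Hodge index theorem, (a) and (b) are conditions on these numbers.
\end{proof}

\begin{lemma}\label{even}
Let $X$ be a non-Gorenstein quintic T-surface with a standard decomposition. Then $X$ has index $2$, and every Cartier divisor on $X$ has even degree.
\end{lemma}
\begin{proof}
By Proposition \ref{chain}(v), numerical and linear equivalence agree for Weil divisors on $X$. So each $k_iK_X$ is Cartier. Hence the index is $2$, and all $k_i$ are even.

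Choose a $\mathbb Q$-Gorenstein smoothing over $k[[t]]$, and lift the decomposition by Lemma \ref{lift}. On the geometric generic fiber we get a semiorthogonal sum $N=N_1\oplus N_2\oplus N_3$ of unimodular lattices. The classes $v_i\in N_i$ form a basis of $I$, and their Gram matrix is triangular with nonzero diagonal. A class $u\in N_i$ has $\chi(v_j,u)=0$ for $j>i$ and $\chi(u,v_j)=0$ for $j<i$. It follows that
\begin{equation}\label{ni}
N_i\subset\mathbb Qv_i\oplus A_{\mathbb Q}.
\end{equation}
Hence $A=\bigoplus(A\cap N_i)$. This sum is orthogonal, because $\chi$ is symmetric on $A$. Since $A_4$ is indecomposable, $A\subset N_l$ for one index $l$. For $i\neq l$, the lattice $N_i$ is unimodular of rank one, so $\chi(v_i,v_i)$ is a square. Thus $\chi(v_l,v_l)=5$ and $\rk(v_l)=\pm5$.

A line bundle on $X$ extends to the smoothing, because $H^2(\O_X)=0$. Let $G_i$ be the components of the extension. For $i\neq l$, we have $c_1(G_i)=n_iK$ on the geometric generic fiber. Here $n_i\in\mathbb Z$, since $K$ is primitive. By the Hodge index theorem, the same relation holds on $X$. So $n_iK_X$ is Cartier, and $\deg G_i=-5n_i$ is even. For $i=l$, (\ref{ni}) gives
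\[\deg G_l=\rk(G_l)\frac{\deg v_l}{\rk(v_l)}=\pm k_l\,\rk(G_l),\]
which is also even. So the degree of the line bundle is even.
\end{proof}

The surfaces that appear in the next proof are known from the classification of log del Pezzo surfaces of index two \cite{an,nak}. We read them off from Proposition \ref{chain}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $X$ be a non-Gorenstein geometric fiber. By Lemma \ref{standard}, it has a standard decomposition. By Lemmas \ref{lift} and \ref{standard}, so does the geometric generic fiber of any $\mathbb Q$-Gorenstein deformation of $X$ over $k[[t]]$.

By Lemma \ref{even}, $X$ has index $2$, so $\Delta=\frac12E$ and $\Delta\cdot M=1$. Then (\ref{five}) forces $h^0(M)=6$ and $H\cdot\Gamma=0$. So the connected curve $\Gamma$ is contracted by $\pi$. Hence $\Gamma=E$, and $X$ has exactly one non-Gorenstein point, of type $\frac1{4d}(1,2d-1)$. If $Y_0=\mathbb F_e$, then $e=2\nu$.

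Suppose that $d\geqslant2$. The singularity $\{xy=z^{2d}\}/\mu_2$ deforms to $\{xy=z^4\}/\mu_2$. So after a deformation we may assume that the only singular point of $X$ is $\frac18(1,3)$. Then $\Gamma$ consists of two $(-3)$-curves. Hence $\nu=1$ and $Y_0=\mathbb F_2$, no node is blown up, and exactly one point of $\sigma$ is blown up, once. The strict transform of the fiber through this point is a $(-1)$-curve disjoint from $\Gamma$. It is a Cartier divisor of degree $1$ on $X$, contrary to Lemma \ref{even}.

So $d=1$, and $\Gamma$ is a single $(-4)$-curve. Suppose that $Y_0\neq\p^2$. Then $\nu=e=0$. Thus $X$ is obtained from $\p^1\times\p^1$ by blowing up a divisor of degree $4$ on $\sigma$ and contracting the strict transform of $\sigma$. Deform this divisor to a reduced one, and contract the resulting family of $(-4)$-curves. This is a $\mathbb Q$-Gorenstein deformation of $X$ whose general member has no other singular point. On that member, the fiber through one of the four centers again gives a Cartier divisor of degree $1$. This is a contradiction.

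Therefore $X$ is obtained from $\p^2$ by blowing up a divisor $\{x_0=\phi=0\}$ of degree $5$ on a line, and contracting the strict transform of the line. Setting $y=\phi/x_0$ identifies this surface with $X_\phi$.
\end{proof}

\begin{rem}\label{index}
The first step in the proof of Lemma \ref{even} gives two more facts. For (\ref{xiesod}) itself, one of the $k_i$ is $-1$. So it extends across no non-Gorenstein fiber, and the rotation in Theorem \ref{main}(i) is necessary.

For a general triple $(a,b,c)$, the classes $[V_i]$ generate the Grothendieck group of $\Perf(W)$, because the algebras $\End(V_i)$ are local. So the $c_1(V_i)$ generate $\Pic(W)=\mathbb Z\cdot abcK_W$. Hence, if the decomposition of $W$ extends over a connected base, the index of every fiber divides $abc$. We do not know whether every fiber must then degenerate to $W$.
\end{rem}

\subsection{Failure in the Zariski Topology}
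\begin{proof}[Proof of Theorem \ref{local}(ii)]
We first construct the special fiber. The plane $\p(1,2,9)$ has degree $8$ and singularities $A_1$ and $\frac19(1,2)$. Blow up three smooth points on the coordinate curve $C\in|\O(9)|$. The anticanonical class becomes $\widetilde C+\O(3)$, where $\widetilde C^2=\frac32$. Both summands are nef. The second vanishes only on the three new curves, and these meet $\widetilde C$. So we obtain a quintic T-surface with a Cartier divisor of degree $1$. Smoothing the $A_1$ point gives a quintic T-surface $X$ whose only singular point is $\frac19(1,2)$, and which still has a Cartier divisor of degree $1$. By (\ref{noether}) and Proposition \ref{chain}(v), the lattice $\Pic(X)$ has rank $5$ and discriminant $9$.

Next we construct the family. Embed $X$ by a large and divisible multiple of $-K_X$. Its Hilbert point lies in the closure of the orbit $\mathrm{PGL}/\mathfrak S_5$ of the smooth quintic del Pezzo surface. Blow up this point in the closure, resolve, and take a general complete intersection curve. The curve meets the exceptional divisor over the Hilbert point, in a point $s$ say. By Bertini's theorem, its preimage in $\mathrm{PGL}$ is irreducible. After deleting the other points outside the orbit, we get a smooth curve $S$ and a flat family $\X\to S$. Its fiber over $s$ is $X$, and its monodromy is the full Weyl group $\mathfrak S_5$. The fibers are integral, so the polarization is a multiple of $-K_{\X/S}$ up to a pull-back from $S$. Hence $K_{\X/S}$ is $\mathbb Q$-Cartier. Over a smooth complex curve, this implies that the family is a fibration in the sense of Definition \ref{fibration}.

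Suppose that a Zariski neighborhood of $s$ carries a relative full pretilting collection $\E_1,\dots,\E_m$ with $m\geqslant3$. On the geometric generic fiber $X_{\bar\eta}$ we get a semiorthogonal sum $N=\bigoplus N_i$ of $\mathfrak S_5$-invariant unimodular lattices. They are nonzero, since $\chi(\E_i,\E_i)>0$. The group acts trivially on $I$ and irreducibly on $A_{\mathbb Q}$. So one $N_l$ contains $A$, and the others lie in $I$. Since $A$ is not unimodular, $N_l$ has rank at least $5$. Hence $m=3$, and the other two lattices are generated by classes $u,u'\in I$. The inequalities $\chi(\E_i,\E_i)>0$ give $\chi(u,u)=\chi(u',u')=1$. So the Gram matrix of $u,u'$ has determinant $1$.

Let $R$ be the completed local ring of $S$ at $s$. The group $\Pic(X)=\Pic(\X_R)$ embeds isometrically in the unimodular lattice $\Pic(X_{\bar\eta})$, so it has index $3$. Let $\theta:N\to\mathbb Z/3$ be the first Chern class modulo $\Pic(X)$. The kernel of $\theta$ consists of the classes of perfect complexes on $\X_R$. Indeed, such complexes have determinants, and conversely the kernel is generated by line bundles on $\X_R$ and the class of a section. So the kernel is preserved by the projections to the $N_i$, and $\theta$ is nonzero on exactly one $N_i$.

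We have $\theta(A)\neq0$. Otherwise $\Pic(X)$ would contain $K^\perp$ and a class of degree $1$, and hence all of $\Pic(X_{\bar\eta})$. Thus $\theta(u)=\theta(u')=0$. The classes $c_1(u)$ and $c_1(u')$ are integer multiples of $K$. Since $K_X$ is not Cartier, both are divisible by $3$. So, modulo $3$, the classes $u,u'$ lie in the span of $[\O]$ and $[\O_x]$. The Gram matrix of these last two classes has determinant $-1$. It follows that $-1$ is a square modulo $3$, a contradiction.
\end{proof}

\end{document}
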